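\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\newcommand{\Dst}{D_{\mathrm{st}}}
\newcommand{\Dpst}{D_{\mathrm{pst}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title[Arithmetic monodromy via invariant tensors]
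{Arithmetic monodromy of hyper-K\"ahler varieties via invariant tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ito--Ito--Koshikawa--Takamatsu--Zou that the $\ell$-adic and $p$-adic analogues of Nagai's conjecture hold for hyper-K\"ahler varieties of the four known deformation types. We show directly that monodromy kills every tensor invariant under the reduced Looijenga--Lunts--Verbitsky Lie algebra, and then bound the weights of this Lie algebra. The proof needs neither the Mumford--Tate conjecture, nor the Kuga--Satake construction, nor Sen's theorem, and it treats all reduction types at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of characteristic zero, complete for a discrete valuation whose residue field is perfect of characteristic $p>0$. For a smooth projective variety $X$ over $K$ and a prime $\ell$, the action of $G_K=\Gal(\overline K/K)$ on $H^j_{\et}(X_{\overline K},\Q_\ell)$ gives rise to a nilpotent \emph{monodromy operator} $N_{\ell,j}$. For $\ell\ne p$, an open subgroup of the inertia group acts by $\sigma\mapsto\exp(t_\ell(\sigma)N_{\ell,j})$, where $t_\ell$ is the $\ell$-adic tame character. For $\ell=p$, it is the operator $N$ of Fontaine's module $\Dpst(H^j_{\et}(X_{\overline K},\Q_p))$. We are interested in the nilpotency indices of these operators,
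\[
\nu(N)=\min\{m\geq 0\mid N^{m+1}=0\}.
\]

\subsection{Nagai's conjecture over $p$-adic fields}

For a degeneration of $2n$-dimensional hyper-K\"ahler manifolds over a disk, Nagai \cite{Nag} predicted that the index in degree $2i\le 2n$ is $i$ times the index in degree $2$. The degeneration is said to be of Type I, II or III according as the latter index is $0$, $1$ or $2$.
\begin{itemize}
\item Koll\'ar--Laza--Sacc\`a--Voisin \cite{KLSV} settled Types I and III.
\item Green--Kim--Laza--Robles \cite{GKLR} settled Type II for the known deformation types, by decomposing the cohomology under the Looijenga--Lunts--Verbitsky (LLV) Lie algebra.
\end{itemize}
Our purpose is to give a simpler proof of the arithmetic counterpart, which is due to Ito--Ito--Koshikawa--Takamatsu--Zou.

\begin{thm}[{\cite[Theorem 1.5]{IIKTZ}}]\label{thm:main}
Let $X$ be a $2n$-dimensional hyper-K\"ahler variety over $K$ of type $K3^{[n]}$, $\Kum_n$, $\OG_6$ or $\OG_{10}$. For every prime $\ell$, including $\ell=p$,
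\[
\nu(N_{\ell,2i})=i\,\nu(N_{\ell,2})\qquad(0\le i\le n).
\]
\end{thm}

\subsection{Remarks on the proof}

The overall plan is that of \cite{Sol20,GKLR,IIKTZ}: place the monodromy operator in the reduced LLV Lie algebra $\fg\simeq\so(H^2)$, then study the $\fg$-modules $H^{2i}$. We simplify both steps.

For $\ell\neq p$, the first step of \cite{IIKTZ} rests on the Mumford--Tate conjecture for the known types, proved with Andr\'e motives in \cite{Flo,FFZ,Sol22}. For $\ell=p$ it uses Sen's theorem and Kuga--Satake varieties. Tang--Zou \cite{TZ} and Ito--Zou \cite{IZ} have since proved the Mumford--Tate conjecture for all hyper-K\"ahler varieties, and \cite{TZ} treats Type I reduction over local fields in that generality. Their route goes through Andr\'e's theorem in degree two, hence again through Kuga--Satake varieties, and through Pink's theorem on weak Hodge cocharacters \cite{Pin}.

We do not determine any algebraic monodromy group. It is enough to see that monodromy kills the $\fg$-invariant tensors. These have Hodge type $(0,0)$, so for $\ell=p$ the claim follows from weak admissibility. For $\ell\ne p$, we apply the same $p$-adic argument at the good places of a specialization to a number field. Kronecker's theorem then shows that the Frobenius eigenvalues on these tensors are roots of unity, which forces the monodromy to vanish.

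The second step of \cite{IIKTZ} separates the three reduction types. In Type II it obtains a normal form for $N_{\ell,2}$ from the Kuga--Satake variety, proves a criterion in terms of highest weights, and appeals to the LLV decompositions of \cite{GKLR}. We use one $\fsl_2$-triple and one inequality on weights. The inequality is read off from the G\"ottsche--Soergel formula and from a few Hodge and Betti numbers of O'Grady's examples.

\begin{rem}
No result of \cite{IIKTZ,GKLR,TZ,IZ} is assumed below, but several ideas come from these papers. Lemma~\ref{lem:intrinsic} and the passage from the Hodge grading to the Hodge--Tate grading in Proposition~\ref{prop:padic} follow \cite[\S3.1 and Theorem 6.2]{IIKTZ}. Lemma~\ref{lem:trace} is a version of the trace rigidity that \cite{TZ} applies to weak Hodge cocharacters. Proposition~\ref{prop:weights} is a weak form of \cite[Theorem 6.1]{GKLR}; that paper also combines the G\"ottsche--Soergel formula with the Hodge group of a general surface, and uses dimension counts for $\OG_{10}$. Finally, grading cohomology by valuations of Frobenius eigenvalues is standard in Serre's theory of Frobenius tori; see \cite{Pin}.
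\end{rem}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the background results. Section~\ref{sec:monodromy} places the monodromy operators in $\fg$, and Section~\ref{sec:weights}, which is independent of it, bounds the weights. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The reduced LLV Lie algebra}\label{subsec:LLV}

A hyper-K\"ahler variety is a smooth projective, geometrically simply connected variety whose global $2$-forms are the multiples of one symplectic form. Let $X$ be such a variety over $\CC$, of dimension $2n$. We work with the commutative graded $\Q$-algebra
\[
A=\bigoplus_i A^i,\qquad A^i=H^{2i}(X,\Q(i)),
\]
which is a Hodge structure of weight $0$. The space $A^1$ carries the Beauville--Bogomolov--Fujiki form, which is non-degenerate and is positive on ample classes \cite{Bea}. A field written as a subscript denotes extension of scalars, and the subscript $\ell$ stands for $\Q_\ell$.

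If $x\in A^1$ has the hard Lefschetz property, then multiplication by $x$ has a unique dual Lefschetz operator $\Lambda_x$. All these operators together generate a graded Lie subalgebra of $\End(A)$. The derived algebra of its degree zero part is the \emph{reduced LLV Lie algebra} $\fg$.

\begin{thm}[Looijenga--Lunts, Verbitsky; {\cite[\S4]{LL}, \cite{Ver90,Ver96}}]\label{thm:LLV}
\leavevmode
\begin{enumerate}
\item The Lie algebra $\fg$ acts on $A$ by derivations, and restriction to $A^1$ is an isomorphism $\fg\simeq\so(A^1)$.
\item The operator $w$ acting on $H^{a,b}(X)$ by $(a-b)/2$ lies in $\fg_\CC$.
\item The product map $\Sym^iA^1\to A^i$ is injective for $i\le n$.
\end{enumerate}
\end{thm}

A \emph{tensor space} is a space $T=A^{\otimes a}\otimes(A^\vee)^{\otimes b}$, on which $\End(A)$ acts by the Leibniz rule. Let $T^\fg$ be the subspace killed by $\fg$. In characteristic zero, a semisimple Lie algebra of endomorphisms is the annihilator of its invariant tensors \cite[Part I, Chapter VI, \S5]{Ser}. Thus, for every field $\Omega\supset\Q$,
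\begin{equation}\label{eq:tensors}
\fg_\Omega=\{x\in\End(A_\Omega)\mid x\text{ kills }T^\fg\text{ for every tensor space }T\}.
\end{equation}

\begin{lem}\label{lem:intrinsic}
The Lie algebra $\fg_\Omega$ and the spaces $T^\fg\otimes\Omega$ depend only on the graded $\Omega$-algebra $A_\Omega$. In particular, graded automorphisms of $A_\Omega$ preserve them, and degree zero derivations of $A_\Omega$ normalize $\fg_\Omega$.
\end{lem}

\begin{proof}
The operator $\Lambda_x$ is a rational function of $x$, and $A^1$ is Zariski dense in $A^1_\Omega$. So the definition of $\fg$, applied to $A_\Omega$, yields $\fg_\Omega$. The last assertion holds because the degree zero derivations form the Lie algebra of the group of graded automorphisms.
\end{proof}

\subsection{Monodromy operators}\label{subsec:monodromy}

Now let $X$ be a hyper-K\"ahler variety over $K$. Choose a model $X_0$ over a finitely generated subfield $L\subset K$, and embed the algebraic closure $\overline L\subset\overline K$ into $\CC$. To say that $X$ is of a known type means that $X_{0,\CC}$ is of that type for some such choice, which we then fix. Let $A$ and $\fg$ be attached to $X_{0,\CC}$. The group $G_K$ acts on
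\[
A_\ell=\bigoplus_iH^{2i}_{\et}(X_{\overline K},\Q_\ell(i))
\]
by graded automorphisms. Tate twists and finite extensions of $K$ do not change nilpotency indices.

We use the following general facts.
\begin{enumerate}
\item[(F1)] The $p$-adic cohomology of a smooth projective variety over $K$ becomes semistable over a finite extension, and its Hodge--Tate decomposition respects cup products. In the case of good reduction it is crystalline, and the associated isocrystal is the crystalline cohomology of the special fiber \cite{Tsu99}, \cite[Appendix]{Tsu02}.
\item[(F2)] Semistable representations are closed under subobjects, duals and tensor products. On them $\Dst$ is an exact tensor functor, with a natural tensor isomorphism $\Dst(V)\otimes\BdR\simeq V\otimes\BdR$. The operator $N$ lowers Frobenius slopes by $1$. The module $\Dst(V)$ is \emph{weakly admissible}: on each $(\varphi,N)$-submodule the sum of the slopes is at least the sum of the jumps of the Hodge filtration, with equality on the whole module \cite[\S5]{Fon}.
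\item[(F3)] Consider a smooth projective variety over $\mathbb F_q$ and a prime $\ell\nmid q$. The $q$-Frobenius has the same characteristic polynomial on $\ell$-adic and on crystalline $H^j$. This polynomial has integer coefficients, and its complex roots have absolute value $q^{j/2}$ \cite{Del74,KM}.
\end{enumerate}

For $\ell\neq p$, put $\Omega_\ell=\Q_\ell$ and let $N_\ell$ be the monodromy operator of $A_\ell$. For $\ell=p$, put $\Omega_p=\BdR$, enlarge $K$ so that $A_p$ is semistable, and let $N_p$ be the operator $N\otimes1$ on
\[
\Dst(A_p)\otimes\BdR\simeq A\otimes\BdR .
\]
In both cases $N_\ell$ is a nilpotent derivation of $A_{\Omega_\ell}$, with index $\nu(N_{\ell,2i})$ on $A^i$. It kills the class of an ample line bundle on $X$, because that class is $G_K$-invariant.

\section{Monodromy operators and LLV Lie algebras}\label{sec:monodromy}

In this section we prove that $N_\ell\in\fg_{\Omega_\ell}$. The deformation type of $X$ plays no role; we assume only that $b_2(X)\ge5$.

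\subsection{The $p$-adic case}

Suppose that $A_p$ is semistable. Its \emph{slope operator} $s_p$ multiplies the part of $\Dst(A_p)$ of slope $\lambda$ by $\lambda$. As with $N_p$, we regard it as an endomorphism of $A\otimes\BdR$.

\begin{prop}\label{prop:padic}
Both $N_p$ and $s_p$ lie in $\fg\otimes\BdR$.
\end{prop}

\begin{proof}
Let $C$ be the completion of $\overline K$, and let $\Theta\in\End(A_C)$ act by $j$ on the Hodge--Tate summand of type $C(-j)$. Trivialize the Tate twists, and choose a common extension $\Omega$ of $C$ and $\CC$ over $L$. The Hodge--Tate decomposition and the Hodge decomposition give two isomorphisms of graded algebras
\[
A_\Omega\simeq\bigoplus_{a+b\text{ even}}H^b(X_0,\Omega^a_{X_0})\otimes_L\Omega .
\]
The first carries $\Theta$, and the second carries $w$, to the operator $(a-b)/2$. So $\Theta$ is conjugate to $w$ under a graded automorphism of $A_\Omega$. By Theorem~\ref{thm:LLV}(2) and Lemma~\ref{lem:intrinsic}, we get $\Theta\in\fg_C$.

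Let $M=T^\fg$ for a tensor space $T$. By Lemma~\ref{lem:intrinsic}, $M_p$ is a subrepresentation of $T_p$, hence semistable. Its Hodge--Tate weights are zero, since $\Theta$ kills $M$. The part of lowest slope of $\Dst(M_p)$ is a $(\varphi,N)$-submodule, so weak admissibility shows that all slopes are non-negative and that their sum is zero. Hence all slopes vanish, and so does $N$, which lowers slopes. The slope operator and $N$ are functorial and obey the Leibniz rule. Thus $s_p$ and $N_p$ kill $M$, and \eqref{eq:tensors} applies.
\end{proof}

\subsection{Frobenius eigenvalues on invariant tensors}

To transfer Proposition~\ref{prop:padic} to $\ell$-adic cohomology, we observe that membership in $\fg$ can be detected by eigenvalues.

\begin{lem}\label{lem:trace}
Let $\Omega$ and $\Omega'$ be fields of characteristic zero. Let $s$ be a degree zero derivation of $A_\Omega$, diagonalizable with rational eigenvalues. Suppose that some $t\in\fg_{\Omega'}$ has the same characteristic polynomial as $s$ on each $A^i$. Then $s\in\fg_\Omega$.
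\end{lem}

\begin{proof}
Since $s$ normalizes the semisimple Lie algebra $\fg_\Omega$, we can write $s=s_0+s_1$, where $s_0\in\fg_\Omega$ and $s_1$ commutes with $\fg_\Omega$. On $A^1$ the operator $s_1$ is a scalar by Schur's lemma. This scalar is zero, as $s_0$ and $t$ are traceless on $A^1$. So $s_0$ is diagonalizable with rational eigenvalues on the standard representation of $\fg$, hence on every representation. As $s_0$ commutes with $s$, the operator $s_1$ is also diagonalizable with rational eigenvalues.

We have $\tr_A(s_0s_1)=0$, because $\fg=[\fg,\fg]$ and $s_1$ commutes with $\fg$. As $b_2\ge5$, the Lie algebra $\fg$ is absolutely simple, so there is $\kappa\in\Q$ with $\tr_A(x^2)=\kappa\tr_{A^1}(x^2)$ for all $x\in\fg$. Therefore
\[
\tr_A(s_1^2)=\tr_A(s^2)-\tr_A(s_0^2)=\tr_A(t^2)-\kappa\tr_{A^1}(t^2)=0 .
\]
The left side is the sum of the squares of the rational eigenvalues of $s_1$. Hence $s_1=0$.
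\end{proof}

\begin{lem}\label{lem:roots}
Let $Y$ be a hyper-K\"ahler variety with $b_2\ge5$ over a number field $F\subset\CC$, and let $A$, $\fg$ and $M=T^\fg$ be attached to $Y_\CC$. Let $u\nmid\ell$ be a finite place at which $Y$ has a smooth projective model. Then the eigenvalues of a geometric Frobenius element $\Phi_u$ on $M_\ell$ are roots of unity.
\end{lem}

\begin{proof}
Let the residue field at $u$ have order $q$ and characteristic $p'$. By (F3), the eigenvalues of $\Phi_u$ on $A_\ell$ are algebraic numbers which are units away from $p'$ and whose conjugates all have absolute value $1$. The same then holds on $T_\ell$. By Kronecker's theorem, it remains to show that $v(\beta)=0$ for each eigenvalue $\beta$ on $M_\ell$ and each valuation $v$ of $\overline\Q\subset\overline\Q_\ell$ above $p'$. Normalize $v$ by $v(q)=1$.

Let $s$ act by $v(\beta)$ on the generalized $\beta$-eigenspace of $\Phi_u$ in $A\otimes\overline\Q_\ell$. It is a derivation, since $\Phi_u$ is an algebra automorphism. By (F1) and (F3), it has the same characteristic polynomial on each $A^i$ as the slope operator $s_{p'}$ of $Y_{F_u}$. Proposition~\ref{prop:padic} and Lemma~\ref{lem:trace} now give $s\in\fg\otimes\overline\Q_\ell$, so $s$ kills $M$. But on $T\otimes\overline\Q_\ell$, too, $s$ acts by $v(\beta)$ on the generalized $\beta$-eigenspace.
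\end{proof}

\subsection{The $\ell$-adic case}

We return to the variety $X$ over $K$.

\begin{prop}\label{prop:ladic}
For $\ell\ne p$, the operator $N_\ell$ lies in $\fg\otimes\Q_\ell$.
\end{prop}

\begin{proof}
Fix $M=T^\fg$. By \eqref{eq:tensors}, it suffices to show that the inertia group of $K$ has finite image on $M_\ell$.

Spread $X_0$ out to a smooth projective family of hyper-K\"ahler varieties over a smooth connected $\Q$-scheme $U$ with function field $L$. The $G_K$-action on $A_\ell$ comes from an action of $\pi_1^{\et}(U)$ by graded automorphisms, and the latter preserves $M_\ell$ by Lemma~\ref{lem:intrinsic}. Replace $U$ by a finite \'etale cover, and $L$ and $K$ by finite extensions, so that $\pi_1^{\et}(U)$ acts trivially modulo $\ell^2$ on a lattice in $M_\ell$. Then
\begin{equation}\label{eq:neat}
\text{no root of unity other than $1$ is an eigenvalue of $\pi_1^{\et}(U)$ on $M_\ell$.}
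\end{equation}

Let $F$ be the algebraic closure of $\Q$ in $L$. It is a number field, over which $U$ is geometrically connected. The topological fundamental group of $U\otimes_F\CC$ preserves $M$, as well as a lattice and a polarization of $T$. Since $w$ kills $M$, the space $M$ has Hodge type $(0,0)$, and the polarization is definite on it. So this group acts on $M$ through a finite group, hence trivially by \eqref{eq:neat}. Consequently $\pi_1^{\et}(U)$ acts on $M_\ell$ through its quotient $G_F$, and $G_K$ acts through the restriction map $G_K\to G_F$.

Let $Y$ be the fiber over a closed point of $U$, with residue field $F'$. By Lemma~\ref{lem:intrinsic}, the restriction of $M_\ell$ to the open subgroup $G_{F'}\subset G_F$ is the corresponding space of invariant tensors of $Y$. By Lemma~\ref{lem:roots} and \eqref{eq:neat}, the Frobenius elements at almost all places of $F'$ act unipotently on it. By Chebotarev's theorem, so does every element of $G_{F'}$. Hence the eigenvalues of every element of $G_F$ on $M_\ell$ are roots of unity.

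The valuation of $K$ induces a place $u\mid p$ of $F$, with residue field of order $q$, say. Grothendieck's monodromy operator $N$ of the $G_{F_u}$-representation $M_\ell$ satisfies $\Phi N\Phi^{-1}=q^{-1}N$ for a lift $\Phi$ of geometric Frobenius; see \cite[Appendix]{ST}. As $q^{-1}$ is not a quotient of two eigenvalues of $\Phi$, we get $N=0$. So the inertia group at $u$ has finite image on $M_\ell$. The inertia group of $K$ maps into it, and the proof is complete.
\end{proof}

\section{Weights for the known deformation types}\label{sec:weights}

In this section $X$ is defined over $\CC$. Put $r=\lfloor b_2(X)/2\rfloor$, choose a Cartan subalgebra of $\fg_\CC$, and let $\pm\epsilon_1,\dots,\pm\epsilon_r$ be the non-zero weights of $A^1$. For a weight $\theta=\sum_j\theta_j\epsilon_j$, set
\[
\|\theta\|=|\theta_1|+\dots+|\theta_{r-1}| .
\]
The last coordinate is left out on purpose: a polarization will take care of it in Section~\ref{sec:proof}.

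\begin{prop}\label{prop:weights}
If $X$ is of one of the four known types and $i\le n$, then every weight $\theta$ of $A^i$ satisfies $\|\theta\|\le i$.
\end{prop}

The statement does not depend on our choices, since Cartan subalgebras are conjugate and the Weyl group contains all permutations of the $\epsilon_j$. By Lemma~\ref{lem:intrinsic}, it is invariant under deformation of $X$. It is clear for $i\le1$, so we assume $2\le i\le n$.

\subsection{Hilbert schemes and generalized Kummer varieties}

For a surface $S$ and an integer $m$, let $H_j$ be a copy of $H^\bullet(S,\Q)$ with degrees raised by $2(j-1)$. For a partition $\alpha=(1^{a_1}2^{a_2}\cdots)$ of $m$, put
\[
W_\alpha=\bigotimes_j\Sym^{a_j}H_j,
\]
where symmetric powers are taken in the graded sense. G\"ottsche and Soergel \cite[Theorems 2 and 7]{GS} give isomorphisms of graded Hodge structures, up to Tate twists of the summands,
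\begin{equation}\label{eq:GS}
H^\bullet(S^{[n]},\Q)\simeq\bigoplus_{\alpha\vdash n}W_\alpha,\qquad
H^\bullet(S\times K_n(S),\Q)\simeq\bigoplus_{\alpha\vdash n+1}W_\alpha^{\oplus\gcd(\alpha)^4}.
\end{equation}
Here $S$ is a smooth projective surface. In the second formula it is abelian, and $K_n(S)$ is its generalized Kummer variety of dimension $2n$.

\begin{proof}[Proof of Proposition~\ref{prop:weights} for $K3^{[n]}$ and $\Kum_n$]
Take $X=S^{[n]}$ or $K_n(S)$, where $S$ is a very general polarized K3 or abelian surface. The primitive part $P\subset H^2(S,\Q(1))$ has dimension $21$ or $5$, that is, $2r-1$. The Hodge group of $H^\bullet(S,\Q)$ is $\mathrm{SO}(P)$ or $\mathrm{Sp}_4$ (cf.\ \cite[Proposition 7.5]{Del72}), so its Lie algebra is $\fm\simeq\so(P)$.

By \eqref{eq:GS}, $\fm$ acts on $H^\bullet(X,\Q)$, and its image in $\End(A)$ is the Lie algebra of the Hodge group of $A$. This image lies in $\fg$, because $\fg$ is an algebraic Lie algebra over $\Q$ with $w\in\fg_\CC$. Since $A^1\simeq P\oplus\Q^2$ as Hodge structures \cite{Bea}, the map $\fm\to\fg$ is the standard inclusion $\so_{2r-1}\subset\so_{2r+1}$. We may therefore assume that $\{\epsilon_r=0\}$ is a Cartan subalgebra of $\fm_\CC$. Then $\|\cdot\|$ is a norm on $\fm$-weights, and it is enough to bound those.

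The $\fm$-weights of $H^d(S)$ are $0$ for $d=0,4$, they are $0$ and $\pm\epsilon_j$ for $d=2$, and in the abelian case they are $(\pm\epsilon_1\pm\epsilon_2)/2$ for $d=1,3$. All have norm at most $1$. So a homogeneous weight vector in $H_j$ has weight of norm at most half its degree, unless that degree is $1$. The spaces $W_\alpha$ are spanned over $\CC$ by monomials in such vectors. For a K3 surface degree $1$ does not occur, and we are done.

For an abelian surface, the factors of degree $1$ in a monomial all come from $H_1$. If there are $e$ of them, their product lies in $\bigwedge^eH^1(S)=H^e(S)$, so its weight has norm at most $(e+1)/2$. Hence the weights of $H^k(S\times X)$ have norm at most $(k+1)/2$. Given a weight $\theta$ of $A^i$, choose a weight $\eta=(\pm\epsilon_1\pm\epsilon_2)/2$ of $H^1(S)$ with the same signs as $\theta$. Then $\theta+\eta$ is a weight of $H^{2i+1}(S\times X)$, and
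\[
\|\theta\|+1=\|\theta+\eta\|\le i+1.\qedhere
\]
\end{proof}

\subsection{O'Grady's examples}

Choose the Cartan subalgebra to contain $w$, with $\epsilon_1(w)=1$ and $\epsilon_j(w)=0$ for $j>1$. A vector of weight $\theta$ in $A^i_\CC$ then lies in $H^{i+\theta_1,i-\theta_1}(X)$. So $\theta_1$ is an integer, and by Weyl symmetry so is every $\theta_j$. The bound is clear for the submodule $\Sym^iA^1$, so we need only consider
\[
E^i=(A^i/\Sym^iA^1)_\CC .
\]

\begin{proof}[Proof of Proposition~\ref{prop:weights} for $\OG_6$]
Here $r=4$, and by \cite[Theorem 1.1]{MRS},
\[
h^{1,1}=h^{5,1}=6,\qquad h^{4,0}=h^{6,0}=1,\qquad h^{3,1}=12 .
\]
The symmetric powers of $A^1$ account for all of $H^{4,0}$, $H^{6,0}$ and $H^{5,1}$. So the weights of $E^2$ and $E^3$ satisfy $|\theta_1|\le1$, hence $|\theta_j|\le1$ for all $j$, and $\|\theta\|\le3$. This settles $i=3$.

If the bound failed for $i=2$, then by Weyl symmetry $E^2$ would have a weight $(1,1,1,t)$. The $(3,1)$-part of $E^2$ would then be a representation of $\so(H^{1,1})\simeq\so_6$, of dimension $12-6=6$, having the weight $(1,1,t)$. But the irreducible representations of $\so_6$ of dimension at most $6$ are the trivial, half-spin and standard ones, and none of them has this weight.
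\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights} for $\OG_{10}$]
Here $b_2=24$ and $r=12$. The Betti numbers in the following table are those of \cite[Theorem A]{dCRS}.
\[
\begin{array}{c|rrrr}
i&2&3&4&5\\ \hline
b_{2i}&300&2899&22150&126156\\
\dim E^i=b_{2i}-\binom{23+i}{i}&0&299&4600&27876\\[2pt]
2^{i+1}\binom{12}{i+1}&1760&7920&25344&59136
\end{array}
\]
Suppose that $E^i$ has a weight with $m:=\sum_{j=1}^{12}|\theta_j|>i$, and take one with $\sum_j\theta_j^2$ minimal. If a root $\rho=\pm\epsilon_a\pm\epsilon_b$ has positive inner product with $\theta$, then $\theta-\rho$ is again a weight. This allows two moves, each of which decreases $\sum_j\theta_j^2$:
\begin{itemize}
\item if $|\theta_a|\ge2$ and $\theta_b=0$, lower $|\theta_a|$ by one and set $\theta_b=1$, which preserves $m$;
\item if $\theta_a$ and $\theta_b$ are both non-zero, lower both absolute values by one, which lowers $m$ by two.
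\end{itemize}
By minimality the first move is impossible. Hence $\theta$ has at least two non-zero coordinates, and the second move shows that $m\le i+2\le7$. So some coordinate vanishes, and then all $|\theta_j|\le1$, again because the first move is impossible. The Weyl orbit of $\theta$ thus has $2^m\binom{12}{m}\ge2^{i+1}\binom{12}{i+1}$ elements. This exceeds $\dim E^i$, a contradiction.
\end{proof}

\section{Proof of the arithmetic Nagai conjecture for the known types}\label{sec:proof}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $n\ge2$. Work over an algebraic closure $\Omega$ of $\Omega_\ell$, and put $N=N_\ell$ and $d=\nu(N_{\ell,2})$. Choose $x\in A^1_\Omega$ with $N^dx\ne0$. The Leibniz rule and Theorem~\ref{thm:LLV}(3) give
\[
N^{id}(x^i)=\frac{(id)!}{(d!)^i}\,(N^dx)^i\ne0,
\]
so $\nu(N_{\ell,2i})\ge id$.

For the opposite inequality we may assume $N\neq0$. By Propositions~\ref{prop:padic} and~\ref{prop:ladic}, $N$ lies in $\fg_\Omega\simeq\so(A^1_\Omega)$. It kills an ample class $c$, so it lies in the subalgebra $\so(c^\perp)$. By the Jacobson--Morozov theorem, it belongs to an $\fsl_2$-triple in $\so(c^\perp)$; let $h$ be the semisimple element of the triple. On any non-zero finite-dimensional $\fg_\Omega$-module, the nilpotency index of $N$ is the largest eigenvalue of $h$.

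We claim that $h$ has the eigenvalue $0$ on $c^\perp$. Otherwise $c^\perp$ is a sum of even-dimensional irreducible representations of $\fsl_2$. These are symplectic, so each occurs with even multiplicity in the orthogonal representation $c^\perp$, and $4$ divides $\dim c^\perp=b_2-1$. But $b_2-1$ is $22$, $6$, $7$ or $23$.

The kernel of $h$ on $A^1_\Omega$ therefore has dimension at least $2$. So we can choose a Cartan subalgebra containing $h$ and number the weights of $A^1_\Omega$ in such a way that
\[
\epsilon_r(h)=0,\qquad |\epsilon_j(h)|\le d\quad(j<r).
\]
The weights of $A^i$ do not depend on the algebraically closed coefficient field, so Proposition~\ref{prop:weights} applies. Every eigenvalue $\theta(h)$ of $h$ on $A^i_\Omega$ satisfies
\[
\theta(h)\le d\,\|\theta\|\le id .
\]
Hence $\nu(N_{\ell,2i})\le id$.
\end{proof}

\end{document}
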